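\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\m}[1]{\mathbf{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\nul}{null}

\begin{document}

\title{On the Secure Degrees of Freedom of a Helper-Assisted MIMO Gaussian Wiretap Channel: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a multi-antenna wiretap channel in which the source sends a Gaussian signal and a helper sends Gaussian jamming. Li, Chen, Fang and Petropulu expressed the secure degrees of freedom (s.d.o.f.) of this model in terms of the four antenna numbers. We give a short, self-contained proof of their theorem that treats all antenna configurations at once and does not use the generalized singular value decomposition. The converse rests on one integer, namely the number of positive eigenvalues of the message covariance minus the jamming covariance at the legitimate receiver. It holds uniformly over all input covariances, however they vary with the power. As a result, the optimal secrecy rate is determined up to a bounded additive term.
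\end{abstract}

\section{Introduction}
Secrecy at the physical layer goes back to Wyner's wiretap channel \cite{Wyner} and its Gaussian version \cite{Leung}. A helper that jams the eavesdropper can raise the secrecy rate \cite{Tekin}. With several antennas at each terminal, choosing the source and helper covariances is a nonconvex secrecy rate maximization (SRM) problem. It is then natural to ask for the secure degrees of freedom (s.d.o.f.), the coefficient of $\log P$ in the optimal value at large power $P$.

Li, Chen, Fang and Petropulu gave this coefficient in closed form \cite[Theorem 2]{Li}. Their proof first passes to a subspace alignment problem by two generalized singular value decompositions (GSVDs). It then constructs precoders in four antenna regimes, using further GSVDs, and shows by contradiction that the construction is optimal in each regime. The same quantity appears in \cite{Li16} as a corner point of a two-user region, which is computed from the GSVD and six classes of precoding vectors. Both arguments read the s.d.o.f. off the subspaces spanned by a given pair of precoders.

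In this paper, we prove the theorem directly. We write the formula of \cite{Li} as
\[
\min\{N_a,\ N_b,\ q,\ \lfloor (N_b+t)/2\rfloor\},
\]
where the source and the legitimate receiver have $N_a$ and $N_b$ antennas, and $q$ and $t$ are the dimensions of two null spaces. A single construction attains this value. For the converse, let $k$ be the number of dimensions in which the message is stronger than the jamming at the legitimate receiver. We bound the coefficient of $\log P$ by each of $q$, $k$ and $N_b+t-k$. The floor appears because $k$ is an integer.

Several ingredients come from earlier work. Aligning the two signals at the eavesdropper, and preferring jamming directions that the legitimate receiver cannot hear, is the strategy of \cite{Li,Li16}; see also \cite{NY}. Lemma~\ref{lem:compare} below is a form of the genie argument for the MIMO wiretap channel \cite{KW,OH}. Its two applications parallel the two converse bounds of Nafea and Yener \cite{NY}, the second of which builds on Xie and Ulukus \cite{XU}. The works \cite{NY,XU} allow arbitrary signaling, for which the s.d.o.f. can be a half-integer, so their converses cannot supply the floor. It is observed in \cite{NY} that a Gaussian message and Gaussian jamming of similar power gain nothing from sharing a dimension. Our main new step is the eigenvalue count of Lemma~\ref{lem:count}, which turns this observation into an inequality for every pair of covariances.

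Section II sets up the model. Section III proves the lower bound, the upper bound and the theorem, and Section IV concludes. The Appendix checks that our formula is the one printed in \cite{Li}.

\textit{Notation:} We write $\m A^H$, $\m A^\dagger$, $|\m A|$, $\spn(\m A)$ and $\nul(\m A)$ for the conjugate transpose, pseudoinverse, determinant, column space and null space of $\m A$. The order $\succeq$ is the positive semidefinite order, and $a^+=\max\{a,0\}$. Mutual information and differential entropy are $I(\cdot\,;\cdot)$ and $h(\cdot)$. A standard Gaussian vector has law $\mathcal{CN}(\m 0,\m I)$. Throughout, $P\ge2$, and the constants in $O(\cdot)$ depend only on the channel matrices.

\section{System Model and Problem Statement}
Let $N_a,N_b,N_e,N_j\ge1$ be the antenna numbers of the source, legitimate receiver, eavesdropper and helper. As in \cite{Li}, the legitimate receiver and the eavesdropper observe
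\begin{align*}
\m y_d&=\m H_1\m V\m x+\m G_2\m W\m z+\m n_d,\\
\m y_e&=\m G_1\m V\m x+\m H_2\m W\m z+\m n_e,
\end{align*}
where $\m H_1\in\mathbb C^{N_b\times N_a}$, $\m G_2\in\mathbb C^{N_b\times N_j}$, $\m G_1\in\mathbb C^{N_e\times N_a}$ and $\m H_2\in\mathbb C^{N_e\times N_j}$. The message signal $\m x$, the jamming signal $\m z$ and the noises are independent standard Gaussian vectors. The precoders $\m V,\m W$ are arbitrary, and so are the covariances $\m Q_a=\m V\m V^H$ and $\m Q_j=\m W\m W^H$. The two rates are
\begin{align*}
R_d&=I(\m x;\m y_d)=\log\frac{|\m I+\m H_1\m Q_a\m H_1^H+\m G_2\m Q_j\m G_2^H|}{|\m I+\m G_2\m Q_j\m G_2^H|},\\
R_e&=I(\m x;\m y_e)=\log\frac{|\m I+\m G_1\m Q_a\m G_1^H+\m H_2\m Q_j\m H_2^H|}{|\m I+\m H_2\m Q_j\m H_2^H|}.
\end{align*}
The SRM problem and its s.d.o.f. are defined in \cite[(3), (4)]{Li} by
\begin{align}
C_s&=\max_{\substack{\m Q_a,\m Q_j\succeq\m 0\\ \tr\m Q_a+\tr\m Q_j\le P}}(R_d-R_e),\label{eq:srm}\\
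\text{s.d.o.f.}&=\lim_{P\to\infty}C_s/\log P.\label{eq:sdof}
\end{align}
Put
\begin{align*}
q&=(N_a+N_j-N_e)^+,\\
t&=\big(N_a+(N_j-N_b)^+-N_e\big)^+.
\end{align*}
Our goal is to show that the limit \eqref{eq:sdof} exists and equals
\begin{equation}
d=\min\Big\{N_a,\ N_b,\ q,\ \Big\lfloor\frac{N_b+t}{2}\Big\rfloor\Big\}.\label{eq:d}
\end{equation}

The claim concerns generic channels, that is, all channels outside a set of Lebesgue measure zero. This hypothesis is implicit in the rank formulas \cite[(16)]{Li}. It cannot be dropped, because $C_s=0$ whenever $\m H_1=\m G_1$ and $\m G_2=\m H_2$.

Let the columns of $\m\Gamma$ be a basis, possibly empty, of $\nul(\m G_2)$. We assume from now on that
\begin{equation}
\m G_2,\quad \m H_2,\quad \m H_2\m\Gamma,\quad [\m G_1,\m H_2],\quad [\m G_1,\m H_2\m\Gamma]\label{eq:generic}
\end{equation}
have full rank. Almost every $\m G_2$ has full rank. Given such a $\m G_2$, each of the other four matrices is a surjective linear function of $(\m G_1,\m H_2)$, and so has full rank for almost every $(\m G_1,\m H_2)$. Since $\m\Gamma$ has $(N_j-N_b)^+$ columns, we get
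\begin{equation}
\dim\nul[\m G_1,\m H_2]=q,\quad
\dim\nul\begin{bmatrix}\m G_1&\m H_2\\ \m 0&\m G_2\end{bmatrix}=t.\label{eq:null}
\end{equation}

\section{Helper-Assisted MIMO Wiretap Channel}
We first construct precoders that attain $d$, and then show that no covariances do better.

\subsection{Achieving $d$ secure degrees of freedom}
The precoders will be chosen without reference to $\m H_1$. Separating message from jamming at the legitimate receiver then takes only a dimension count.

\begin{proposition}\label{prop:lower}
Fix $\m G_1,\m G_2,\m H_2$ such that the matrices in \eqref{eq:generic} have full rank. For almost every $\m H_1$, we have $C_s\ge d\log P-O(1)$.
\end{proposition}
\begin{IEEEproof}
As $C_s\ge0$, we may assume $d\ge1$. Consider the nested subspaces $\mathcal X_0\subset\mathcal X$ of $\mathbb C^{N_a}$ given by
\begin{align*}
\mathcal X_0&=\{\m v:\m G_1\m v\in\spn(\m H_2\m\Gamma)\},\\
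\mathcal X&=\{\m v:\m G_1\m v\in\spn(\m H_2)\}.
\end{align*}
Membership in the span of a full-rank $N_e\times n$ matrix amounts to $(N_e-n)^+$ linear equations. Hence $\dim\mathcal X_0\ge\min\{N_a,t\}$ and $\dim\mathcal X\ge\min\{N_a,q\}\ge d$.

Choose linearly independent $\m v_1,\dots,\m v_d\in\mathcal X$, the first $\min\{d,t\}$ of them in $\mathcal X_0$. Choose $\m w_i$ with $\m H_2\m w_i=\m G_1\m v_i$, taking $\m w_i\in\nul(\m G_2)$ for $i\le\min\{d,t\}$. The matrices $\hat{\m V}$ and $\hat{\m W}$ with these columns satisfy
\[
\m G_1\hat{\m V}=\m H_2\hat{\m W},\qquad r:=\rank(\m G_2\hat{\m W})\le(d-t)^+.
\]
By \eqref{eq:d}, $d+r\le\max\{d,2d-t\}\le N_b$.

As $\m H_1$ varies, $\m H_1\hat{\m V}$ runs through all $N_b\times d$ matrices. Thus $\m M=[\m H_1\hat{\m V},\m G_2\hat{\m W}]$ attains its largest possible rank $d+r$ for some $\m H_1$. A minor of that order is therefore a nonzero polynomial in $\m H_1$, and $\rank\m M=d+r$ for almost every $\m H_1$.

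Take $\m Q_a=cP\hat{\m V}\hat{\m V}^H$ and $\m Q_j=cP\hat{\m W}\hat{\m W}^H$, where the constant $c>0$ makes the total power equal to $P$. Then
\begin{align*}
R_d&=\log|\m I+cP\m M\m M^H|-\log|\m I+\m G_2\m Q_j\m G_2^H|\\
&=(d+r)\log P-r\log P+O(1).
\end{align*}
At the eavesdropper, message and jamming have the same covariance $\m K$, so $R_e=\log|\m I+2\m K|-\log|\m I+\m K|\le N_e\log2$.
\end{IEEEproof}

\subsection{Upper bound on the secrecy rate}
Let $\m Q_a,\m Q_j$ be any feasible point of \eqref{eq:srm}. We use two lemmas, both of which end with the following estimate. If $c\ge1$ is a constant and $\m K\succeq\m 0$ has trace $O(P)$, then diagonalizing $\m K$ gives
\begin{equation}
\log|c\m I+\m K|\le\rank(\m K)\log P+O(1).\label{eq:basic}
\end{equation}

The first lemma compares two observers of the transmitted vector $\m u\in\mathbb C^{N_a+N_j}$, which is obtained by stacking $\m V\m x$ and $\m W\m z$. Its covariance $\m Q$ has trace at most $P$.

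\begin{lemma}\label{lem:compare}
Let $\m a=\m A\m u+\m n$ and $\m b=\m B\m u+\m n'$. Here $\m A,\m B$ depend only on the channels, and $\m n,\m n',\m x,\m z$ are independent standard Gaussian vectors. Then
\[
I(\m x;\m a)\le I(\m x;\m b)+\dim\nul(\m B)\,\log P+O(1).
\]
\end{lemma}
\begin{IEEEproof}
Let $\m F=\m A\m B^\dagger$ and $\m E=\m A(\m I-\m B^\dagger\m B)$. Since $\m I-\m B^\dagger\m B$ projects onto $\nul(\m B)$, we have $\rank\m E\le\dim\nul(\m B)$. Also $\m a-\m F\m b=\m E\m u+\m n-\m F\m n'$. By the chain rule, and because conditioning does not increase entropy,
\begin{align*}
I(\m x;\m a)-I(\m x;\m b)&\le I(\m x;\m a\,|\,\m b)\\
&\le h(\m a-\m F\m b)-h(\m a\,|\,\m b,\m x,\m z)\\
&=h(\m a-\m F\m b)-h(\m n)\\
&=\log|\m I+\m F\m F^H+\m E\m Q\m E^H|.
\end{align*}
As $\m I+\m F\m F^H\preceq c\m I$ for a constant $c$, \eqref{eq:basic} applies.
\end{IEEEproof}

The second lemma says that only the dimensions in which a signal exceeds its interference contribute to the coefficient of $\log P$.

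\begin{lemma}\label{lem:count}
Let $\m S,\m J\succeq\m 0$ be $N_b\times N_b$ matrices of trace $O(P)$. If $\m S-\m J$ has $k$ positive eigenvalues, counted with multiplicity, then
\[
\log|\m I+\m S+\m J|-\log|\m I+\m J|\le k\log P+O(1).
\]
\end{lemma}
\begin{IEEEproof}
Obtain $\m D$ from $\m S-\m J$ by replacing its negative eigenvalues with zero. Then $\m D\succeq\m 0$ has rank $k$ and trace $O(P)$, and $\m S\preceq\m J+\m D$. Hence
\[
\m I+\m S+\m J\preceq2(\m I+\m J)+\m D.
\]
With $\m T=(\m I+\m J)^{-1/2}$, the quantity to be bounded is at most $\log|2\m I+\m T\m D\m T|$. Since $\tr(\m T\m D\m T)\le\tr\m D$, \eqref{eq:basic} applies.
\end{IEEEproof}

\begin{proposition}\label{prop:upper}
If the matrices in \eqref{eq:generic} have full rank, then $C_s\le d\log P+O(1)$ for every $\m H_1$.
\end{proposition}
\begin{IEEEproof}
Lemma~\ref{lem:compare} with $\m a=\m y_d$ and $\m b=\m y_e$ gives, by \eqref{eq:null},
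\begin{equation}
R_d-R_e\le q\log P+O(1).\label{eq:b1}
\end{equation}

Put $\m S=\m H_1\m Q_a\m H_1^H$ and $\m J=\m G_2\m Q_j\m G_2^H$, so that $R_d=\log|\m I+\m S+\m J|-\log|\m I+\m J|$. Let $k$ be the number of positive eigenvalues of $\m S-\m J$. Since $\m S-\m J\preceq\m S$, we have $k\le\rank\m S\le\min\{N_a,N_b\}$. Lemma~\ref{lem:count} and $R_e\ge0$ give
\begin{equation}
R_d-R_e\le k\log P+O(1).\label{eq:b2}
\end{equation}

Next, let $\m a=\m H_1\m V\m x+\m n$ and $\m y_j=\m G_2\m W\m z+\m n_j$, with new independent standard Gaussian noises $\m n,\m n_j$. Apply Lemma~\ref{lem:compare} to $\m a$ and the stacked vector $\m b=(\m y_e,\m y_j)$. By \eqref{eq:null},
\[
\log|\m I+\m S|=I(\m x;\m a)\le I(\m x;\m y_e,\m y_j)+t\log P+O(1).
\]
Moreover,
\begin{align*}
I(\m x;\m y_e,\m y_j)&=R_e+I(\m x;\m y_j\,|\,\m y_e)\\
&\le R_e+h(\m y_j)-h(\m n_j)=R_e+\log|\m I+\m J|.
\end{align*}
These two inequalities yield
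\begin{align}
R_d-R_e&\le\log\frac{|\m I+\m S+\m J|}{|\m I+\m S|}+t\log P+O(1)\nonumber\\
&\le(N_b-k+t)\log P+O(1).\label{eq:b3}
\end{align}
The last step is Lemma~\ref{lem:count} with $\m S$ and $\m J$ exchanged, since $\m J-\m S$ has at most $N_b-k$ positive eigenvalues.

The integers $k$ and $N_b-k+t$ sum to $N_b+t$, so one of them is at most $\lfloor(N_b+t)/2\rfloor$. Thus \eqref{eq:b1}--\eqref{eq:b3} give $R_d-R_e\le d\log P+O(1)$. The constant does not depend on $\m Q_a,\m Q_j$, so the bound holds for the maximum $C_s$.
\end{IEEEproof}

\emph{Remark:} The uniformity in the last step matters. A maximizer of \eqref{eq:srm} may rotate as $P$ grows, and its eigenvalues may grow at different rates. The subspace formula \cite[(49)]{Li} describes a fixed pair of precoders scaled with $P$, whereas Proposition~\ref{prop:upper} covers every dependence on $P$.

\subsection{Maximal secure degrees of freedom}

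\begin{theorem}[cf.\ {\cite[Theorem 2]{Li}}]\label{thm:main}
For all $N_a,N_b,N_e,N_j\ge1$ and almost every $(\m H_1,\m G_1,\m H_2,\m G_2)$,
\[
C_s=d\log P+O(1),
\]
with $d$ as in \eqref{eq:d}. In particular, the limit \eqref{eq:sdof} exists and equals $d$, which is the number $d^\star$ of \cite[(34)]{Li}.
\end{theorem}
\begin{IEEEproof}
By Propositions~\ref{prop:lower} and~\ref{prop:upper}, the estimate holds for almost every $\m G_2$, then almost every $(\m G_1,\m H_2)$, and then almost every $\m H_1$. The channels for which it holds form a Borel set, since $C_s$ is continuous in the channels and in $P$. By Fubini's theorem this set has full measure. The identity $d=d^\star$ is verified in the Appendix.
\end{IEEEproof}

The single-antenna receiver result \cite[Theorem 1]{Li} and the vanishing criterion \cite[Corollary 2]{Li} are special cases.

\begin{corollary}
Let the channels be generic. For $N_b>1$, the s.d.o.f. is positive exactly when $N_e<N_a+N_j$. For $N_b=1$, it equals $1$ if $N_e<N_a+N_j-1$ and $0$ otherwise.
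\end{corollary}
\begin{IEEEproof}
If $N_b>1$, the only term of \eqref{eq:d} that can vanish is $q$. If $N_b=1$, then $t=(N_a+N_j-1-N_e)^+\le q$, and so $d=\min\{1,t\}$.
\end{IEEEproof}

\section{Conclusion}
We have proved the s.d.o.f. theorem of \cite{Li} with one precoder construction and two short inequalities, none of which depends on the antenna regime. The floor in the formula comes from dividing the $N_b$ receive dimensions according to whether the message or the jamming is stronger. The proof also shows that the optimal Gaussian secrecy rate stays within a constant of $d\log P$.

\appendix[Proof of the identity $d=d^\star$]
In \cite[(34), (35)]{Li}, $d^\star=\min\{d_0+d_1+d_2,N_a,N_b\}$, where
\begin{align*}
d_0&=(N_a-N_e)^+,\\
d_1&=\big(\min\{N_a,N_e\}+(N_j-N_b)^+-N_e\big)^+,\\
d_2&=\min\big\{s,\ \lfloor(N_b-d_0-d_1)/2\rfloor^+\big\},\\
s&=\min\{N_a-d_0-d_1,N_e\}+\min\{N_j,N_e\}\\
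&\quad-\min\{N_a-d_0-d_1+N_j,N_e\}.
\end{align*}
If $N_a\ge N_e$, then $d_1=(N_j-N_b)^+$. Otherwise $d_0=0$ and $d_1=t$. Either way, $d_0+d_1=t$.

Since $t\ge N_a-N_e$, the first minimum in $s$ equals $N_a-t$. The third equals $\min\{N_a+N_j,N_e\}=N_a+N_j-q$. This is immediate for $t=0$, and for $t>0$ both minima equal $N_e$ because $t\le N_a+N_j-N_e$. Hence
\[
t+s=q-(N_j-N_e)^+=\min\{N_a,q\}.
\]
It follows that
\[
d^\star=\min\big\{N_a,\ N_b,\ q,\ t+\lfloor(N_b-t)/2\rfloor^+\big\}.
\]
The last entry equals $\lfloor(N_b+t)/2\rfloor$ if $t\le N_b$. If $t>N_b$, both of these numbers are at least $N_b$ and do not affect the minimum. Therefore $d^\star=d$.

\end{document}
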